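\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\RNG}{\mathrm{RNG}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\TRUE}{\texttt{TRUE}}
\newcommand{\FALSE}{\texttt{FALSE}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\title{Euclidean Minimum Spanning Trees in Near-Quadratic Time and Constant Workspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show how to report the Euclidean minimum spanning tree of $n$ points in the plane,
given in a read-only array, in $O(n^2\log n)$ time with constant workspace.
The best previous bound was $O(n^3)$, and it was an open problem whether $o(n^3)$ time
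is possible. The algorithm tests each edge of a plane graph by walking from both of its
endpoints in tandem.

With $O(s)$ words of workspace, $1\leq s\leq n$, we obtain the running time
$O((n^2/s)\log s\log^2(n/s))$, where the best previous bound was $O((n^3/s^2)\log s)$.
Both algorithms are deterministic. We also show that $\Omega(n^2/(s\log n))$ time is
necessary, even for randomized algorithms that may report the edges in any order.
This determines the time--space trade-off of the problem up to a polylogarithmic factor
for every $s$.
\end{abstract}

\section{Introduction}

The Euclidean minimum spanning tree (EMST) of $n$ points in the plane is well understood
when linear space is available: Shamos and Hoey \cite{shamos} compute it in $O(n\log n)$
time from the Voronoi diagram. Less is known when the points are in read-only memory and
the algorithm has only a small workspace.
Asano, Mulzer, Rote, and Wang \cite{asano} show that with constant workspace, the Delaunay
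triangulation can be reported in $O(n^2)$ time and the EMST in $O(n^3)$ time.
They decide whether a Delaunay edge is in the tree by walking along a face of the graph
formed by the shorter Delaunay edges. Each of the $O(n)$ walks takes $O(n)$ steps, and each
step requires a scan of the input.
Banyassady, Barba, and Mulzer \cite{bbm} extend this method to a workspace of $O(s)$ words
and get the running time $O((n^3/s^2)\log s)$.

For related structures, the known trade-offs are much better.
Darwish and Elmasry \cite{darwish} compute the convex hull in $O(n^2/(s\log n)+n\log s)$
time, and Banyassady et al.~\cite{voronoi} compute the Voronoi diagram in
$O((n^2/s)\log s)$ time.
In their survey of the area, Banyassady, Korman, and Mulzer
\cite[Open Problem~2]{survey} ask whether the EMST can be found in $o(n^3)$ time with
constant workspace. We know of no improvement of the bounds in \cite{asano,bbm}.

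We answer the question by an algorithm that uses $O(n^2\log n)$ time
(Section~\ref{secConstant}). We then give an algorithm that uses
$O((n^2/s)\log s\log^2(n/s))$ time and $O(s)$ words (Section~\ref{secTradeoff}).
This improves on \cite{bbm} by a factor of $(n/s)/\log^2(n/s)$, so it is asymptotically
faster for every $s=o(n)$. At most a polylogarithmic factor remains to be gained
(Section~\ref{secLower}).
As in the problem statement of \cite{bbm}, the edges may be reported in any order.
The earlier algorithms can also report them by increasing length, which ours do not.

Our starting point is Abrahamsen's algorithm for the common tangents of two polygons
\cite{abrahamsen}. It advances two walks alternately, and as soon as one of them finds
what it is looking for, the progress of the other is thrown away. The lost work is no
larger than the successful work, and the successful work has a global bound.
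We apply this \emph{tandem walk} to the edge test of Asano et al.
The global bound now comes from planarity: the walks for tree edges are paid for by
merges of components in the graph, and the walks for all other edges by merges in the dual
graph. The trade-off needs a second tandem walk, in which many pieces of one long closed
walk grow in both directions at once.

Abrahamsen and Walczak \cite{walczak} trace the tandem walk back to Even and Shiloach
\cite{even}, who use it to find the smaller side of a deleted edge.
Asano, Mulzer, and Wang \cite{trees} interleave two searches to find paths in trees with
constant workspace. Searching a cycle in both directions for an earlier element is used by
Fich, Munro, and Poblete \cite{fich} for permutations and by Bose and Morin \cite{bose} for
traversing subdivisions, and the counting in our Lemma~\ref{arcTime} is a weighted form of
theirs. Growing pieces of a list from many seeds is familiar from parallel list ranking,
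see for instance \cite{anderson}, but there every list element has writable memory.

\subsection{Notation and some basic definitions}

The input is a read-only array holding a set $S$ of $n\geq 2$ points in the plane.
The workspace consists of words of $O(\log n)$ bits, and the output goes to a write-only
stream. Word operations and the usual geometric tests on a constant number of input points
take constant time. We write $\log x$ for $\max\{1,\log_2x\}$.
As in \cite{bbm}, the points are in general position: no three are on a line, no four are
on a circle, and all pairwise distances are different. In particular, the EMST is unique.

The \emph{relative neighborhood graph} $\RNG(S)$ has an edge between $p,q\in S$ unless
some $r\in S$ satisfies $\max\{|pr|,|qr|\}<|pq|$. We use two known results about it.

\begin{lemma}[\cite{toussaint}, see also {\cite[Section 2.2]{bbm}}]\label{rng}
Drawn with straight edges, $\RNG(S)$ is a connected plane graph of maximum degree at most
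$6$. Its minimum spanning tree is the EMST of $S$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 3.1]{bbm}}]\label{neighbors}
Given at most $s$ points of $S$, the neighbors in $\RNG(S)$ of all of them can be computed
deterministically in $O(n\log s)$ total time using $O(s)$ words of workspace.
\end{lemma}

Let $G=(V,E)$ be a connected simple plane graph with $n\geq 2$ vertices and $m$ edges.
Each edge $pq$ has two \emph{darts}, $d=(p,q)$ and $\bar d=(q,p)$. The \emph{tail} of
$(p,q)$ is $p$. Let $\sigma(d)$ be the dart that follows $d$ in the counterclockwise cyclic
order of the darts with the same tail. For $A\subseteq E$, define
\[
\varphi_A(d)=
\begin{cases}
\sigma(\bar d)&\text{if the edge of $d$ is in $A$,}\\
\sigma(d)&\text{otherwise.}
\end{cases}
\]
This is a permutation of the $2m$ darts, and we call its cycles the \emph{contours} of $A$.
Informally, a contour follows a boundary component of a face of $(V,A)$, and it also spends
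one step on each dart outside $A$ that it passes.
The contours of $\emptyset$ correspond to the $n$ vertices. The contours of $E$ are the
boundary walks of the faces of $G$, so by Euler's formula there are $m-n+2$ of them.
The \emph{face} of a dart is the contour of $E$ that contains it.

The dual graph $G^*$ has the faces as vertices, and each $e\in E$ connects the faces of its
two darts. It is connected. Two darts are in the same \emph{primal class} of $A$ if their
tails are connected in $G$ using only edges of $A$. They are in the same
\emph{dual class} of $A$ if their faces are connected in $G^*$ using only edges of
$E\setminus A$.

\section{Computing the tree with constant workspace}\label{secConstant}

Let the edges of $G$ have distinct weights, and let $T\subseteq E$ be the minimum spanning
tree. For $e\in E$, let $E_{<e}$ be the set of edges lighter than $e$, and let
$E_{\leq e}=E_{<e}\cup\{e\}$. We prove that Algorithm~\ref{testAlg} decides whether
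$e\in T$, and that running it on every edge takes $O(m\log m)$ iterations altogether.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetArgSty{}
let $d_0$ and $d_1$ be the darts of $e$\;
$t_0\gets d_0$;\quad $t_1\gets d_1$;\quad $u\gets 0$\;
\While{\TRUE}{
  $t_u\gets\varphi_{E_{<e}}(t_u)$\;
  \lIf{$t_u=d_u$}{\Return{\TRUE}}
  \lIf{$t_u=d_{1-u}$}{\Return{\FALSE}}
  $u\gets 1-u$\;
}
\caption{$\texttt{TreeEdge}(e)$}
\label{testAlg}
\end{algorithm}

The algorithm follows the contours of $E_{<e}$ from both darts of $e$, taking turns, until
one of the walks is back at $e$. Either walk alone would give the answer, and that is
essentially the test of Asano et al.~\cite{asano}. With both, we pay only for the shorter
one. A single test may still take $\Omega(m)$ iterations, but we show that few tests are
long.

If the edge of $d$ is in $A$, then $\varphi_A(d)$ has the same face as $d$ and the same
tail as $\bar d$. Otherwise, $\varphi_A(d)=\varphi_E(\bar d)$ has the same tail as $d$ and
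the same face as $\bar d$. This gives our first observation.

\begin{observation}\label{classes}
Every contour of $A$ is contained in one primal class of $A$ and in one dual class of $A$.
\end{observation}

Consider an edge $e\notin A$ with darts $d_0$ and $d_1$, and let $A'=A\cup\{e\}$.
For $u=0,1$, let $\ell_u$ be the least $j\geq 1$ with $\varphi_A^j(d_u)\in\{d_0,d_1\}$.
We have $\varphi_{A'}(d_{1-u})=\varphi_A(d_u)$, and the two permutations agree on all other
darts. Hence the first $\ell_u$ steps of $\varphi_{A'}$ from $d_{1-u}$ lead to the same darts
as the first $\ell_u$ steps of $\varphi_A$ from $d_u$, and we get the following.

\begin{observation}\label{swap}
If $d_0$ and $d_1$ are on different contours of $A$, then these have lengths $\ell_0$ and
$\ell_1$, and adding $e$ \emph{joins} them into one contour of $A'$.
Otherwise, adding $e$ \emph{splits} their contour into two contours of $A'$, one of length
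$\ell_0$ through $d_1$ and one of length $\ell_1$ through $d_0$.
No other contour changes.
\end{observation}

The second part of the next lemma is a form of the known fact that $E\setminus T$ is the
maximum spanning tree of $G^*$ \cite{eppstein}. We include a proof in our notation.

\begin{lemma}\label{duality}
If $e\in T$, then adding $e$ to $E_{<e}$ joins two contours, and the darts of $e$ are in
different primal classes of $E_{<e}$.
If $e\notin T$, then adding $e$ to $E_{<e}$ splits a contour, and the darts of $e$ are in
different dual classes of $E_{\leq e}$.
\end{lemma}

\begin{proof}
Start with $A=\emptyset$ and add the edges by increasing weight. By the correctness of
Kruskal's algorithm, the darts of an edge $e\in T$ are in different primal classes of
$E_{<e}$. By Observation~\ref{classes}, such an edge joins two contours.
If $j$ edges cause joins, then $m-j$ edges cause splits, and counting the contours at the
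end gives $n-j+(m-j)=m-n+2$. Thus $j=n-1=|T|$, so every edge outside $T$ causes a split.

Now remove the edges from $A=E$ by decreasing weight. Removing $e$ merges two dual classes
if the darts of $e$ are in different dual classes of $E_{\leq e}$, and otherwise the dual
classes do not change. The number of dual classes goes from $m-n+2$ to $1$, so exactly
$m-n+1$ edges cause a merge. By Observation~\ref{classes}, the darts of such an edge $e$ are
on different contours of $E_{\leq e}$. Hence adding $e$ caused a split, and $e\notin T$.
Since $|E\setminus T|=m-n+1$, every edge outside $T$ causes a merge.
\end{proof}

Algorithm~\ref{testAlg} returns \TRUE{} exactly when $d_0$ and $d_1$ are on different
contours of $E_{<e}$, so it is correct by Lemma~\ref{duality}.
Let $w(e)$ be the number of iterations it performs on the edge $e$.
Both of our running times rest on the following bound.

\begin{lemma}\label{mainLemma}
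For every $k>0$, at most $8m/k$ edges have $w(e)\geq k$. Consequently, for every integer
$L\geq 1$,
\[
\sum_{e\in E}\min\{w(e),L\}\leq 8m(1+\ln L).
\]
\end{lemma}

\begin{proof}
Suppose that we start with a partition of the $2m$ darts and repeatedly merge two classes.
Call a merge \emph{large} if both classes have at least $k/2$ darts.
The sum of $\min\{|C|,k/2\}$ over all classes $C$ is initially at most $2m$. It never
increases, and a large merge decreases it by $k/2$. So there are at most $4m/k$ large
merges.

Let $w(e)\geq k$, and define $\ell_0$ and $\ell_1$ with respect to $A=E_{<e}$.
The walks alternate, so $w(e)\leq 2\min\{\ell_0,\ell_1\}$ and therefore
$\ell_0,\ell_1\geq k/2$.

Assume first that $e\in T$. By Lemma~\ref{duality} and Observations~\ref{classes}
and~\ref{swap}, the darts of $e$ are in two different primal classes of $E_{<e}$, which
contain contours of lengths $\ell_0$ and $\ell_1$. Hence $e$ causes a large merge of primal
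classes when the edges are added by increasing weight.

Assume now that $e\notin T$. By the same three statements, the darts of $e$ are in two
different dual classes of $E_{\leq e}$, which contain contours of lengths $\ell_0$ and
$\ell_1$. Hence $e$ causes a large merge of dual classes when the edges are removed by
decreasing weight.

Each case applies to at most $4m/k$ edges, which proves the first claim. The sum in the
second claim equals $\sum_{k=1}^L|\{e: w(e)\geq k\}|\leq\sum_{k=1}^L 8m/k$.
\end{proof}

\begin{theorem}\label{constantThm}
The EMST of $n$ points in the plane can be reported deterministically in $O(n^2\log n)$ time
using constant workspace.
\end{theorem}

\begin{proof}
Let $G=\RNG(S)$ with the edge lengths as weights. By Lemma~\ref{rng}, $T$ is the EMST and
$m\leq 3n$. By Lemma~\ref{neighbors}, the at most six neighbors of a point can be found in
$O(n)$ time with constant workspace.
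For each point $p$ in turn, and each neighbor $q$ of $p$ with a larger index, we run
Algorithm~\ref{testAlg} on $pq$ and report $pq$ if the answer is \TRUE.
An iteration compares two lengths and evaluates $\sigma$ once, which requires the neighbors
of one point. Lemma~\ref{mainLemma} shows that $w(e)\leq 8m$ for all $e$, and with $L=8m$ it
shows that there are $O(n\log n)$ iterations in total.
\end{proof}

\section{Computing the tree with more workspace}\label{secTradeoff}

In this section, $G=\RNG(S)$ and we have $O(s)$ words of workspace, where $1\leq s\leq n$.
A \emph{process} is a computation that keeps $O(1)$ words and advances in steps, where a
step obtains the neighbors of one point and then takes constant time.
For example, Algorithm~\ref{testAlg} is a process with $w(e)$ steps.
A \emph{round} advances $O(s)$ processes by one step each. By Lemma~\ref{neighbors}, it
takes $O(n\log s)$ time. Within the same bound, we can spend $O(s\log s)$ time per round on
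bookkeeping. We can also list the $O(s)$ darts that follow a given dart in the
lexicographic order of index pairs, since every point is the tail of at least one dart.
We prove that $T$ can be reported in $O((n/s)\log^2(n/s))$ rounds.

It does not suffice to run $s$ tests at a time, because one test may need $\Omega(n)$
rounds. We therefore stop every test after $L=\lceil n/s\rceil$ steps.
An edge $e$ is \emph{hard} if $w(e)>L$. Let $H$ be the set of hard edges and let
$F=T\setminus H$. The truncated test takes $w_L(e)=\min\{w(e),L\}$ steps and tells us
whether $e$ is in $F$, in $H$, or in neither. Since $m\leq 3n$, Lemma~\ref{mainLemma} gives
\begin{equation}\label{bounds}
|H|\leq 24s\qquad\text{and}\qquad\sum_{e\in E}w_L(e)=O(n\log(n/s)).
\end{equation}

So the hard edges fit in the workspace. To select those that belong to $T$, it is enough to
know which of their endpoints are in the same component of the forest $(S,F)$.
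If the edges of $F$ are added to $\emptyset$ one at a time, each of them joins two contours,
by Observations~\ref{classes} and~\ref{swap}. Thus $F$ has $n-|F|$ contours, which is also
its number of primal classes. We have shown the following.

\begin{observation}\label{forest}
Two darts are on the same contour of $F$ if and only if their tails are in the same
component of $(S,F)$.
\end{observation}

Let $\pi=\varphi_F$. From now on, a contour means a contour of $F$.
We cannot store $F$, but we can evaluate $\pi$ in both directions.
To find $\pi(x)$, we run the truncated test on the edge of $x$ and then evaluate $\sigma$.
To find $\pi^{-1}(y)$, we compute $z=\sigma^{-1}(y)$ and run the truncated test on the edge
of $z$. The result is $\bar z$ if that edge is in $F$, and $z$ otherwise.
Define the \emph{cost} of a dart $x$ with edge $e$ as $c(x)=w_L(e)+1$, and let
$N=\sum_x c(x)$.

\begin{observation}\label{cost}
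A process with $c(x)\leq L+1$ steps computes $\pi(x)$ from $x$, and another process with
$c(x)$ steps computes $x$ from $\pi(x)$. Moreover, $n\leq N=O(n\log(n/s))$.
\end{observation}

We call the darts of hard edges \emph{marked}. Algorithm~\ref{arcAlg} partitions the marked
darts according to their contours. It works with \emph{arcs}, which are sequences of the
form $I=(x,\pi(x),\ldots,\pi^j(x))$ with $j\geq 0$. The \emph{ends} of $I$ are
$\first(I)=x$ and $\last(I)=\pi^j(x)$. For each \emph{active} arc $I$, we store only
\begin{itemize}
\item its two ends,
\item a \emph{forward} process computing $\pi(\last(I))$ and a \emph{backward} process
computing $\pi^{-1}(\first(I))$, and
\item a set of marked darts called its \emph{group}.
\end{itemize}
Both processes are started when an arc is created.
An arc stops being active when it is \emph{closed} or \emph{discarded}.
The darts are \emph{released} one by one in a fixed order: first the marked darts, and then
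the others in lexicographic order.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetArgSty{}
\ForEach{marked dart $x$}{
  release $x$ and create the active arc $(x)$ with group $\{x\}$\nllabel{lineInit}\;
}
\While{some dart is unreleased or some arc is active}{
  \While{some dart is unreleased and fewer than $s$ arcs are active\nllabel{lineFill}}{
    release the next dart $x$\;
    \If{$x$ is not an end of an active arc}{
      create the active arc $(x)$ with an empty group\nllabel{lineCreate}\;
    }
  }
  perform a round, advancing both processes of every active arc\;
  \While{some active arc $I$ has a finished process\nllabel{lineEvent}}{
    let $y$ be the result of that process\tcp*{forward case}
    \uIf{$y=\first(I)$}{
      close $I$, and save its group if it is non-empty\;
    }
    \uElseIf{$y=\first(J)$ for another active arc $J$}{
      replace $I$ and $J$ by their concatenation $IJ$\;
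    }
    \uElseIf{$y$ is released or is an end of an active arc}{
      discard $I$\;
    }
    \Else{
      extend $I$ by $y$ and start a new forward process\nllabel{lineExtend}\;
    }
  }
}
\Return{the saved groups}\;
\caption{$\texttt{GroupMarkedDarts}$}
\label{arcAlg}
\end{algorithm}

The concatenation $IJ$ gets the union of the two groups. It takes over the backward process
of $I$ and the forward process of $J$ in their current states, and the other two processes
are dropped. The pseudocode shows how a finished forward process is handled. A finished
backward process is handled symmetrically: $\first$ is replaced by $\last$, the
concatenation is $JI$, and an extension puts $y$ at the front and starts a new backward
process.

The difficulty is that we cannot remember which darts have been visited, so a new arc may
be created in the middle of an old one. Such an arc is useless, and it finds this out by
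running into a released dart or an end of the old arc. Growing the arcs in both directions
makes this happen soon enough on average. We first show that no useful arc is ever
discarded.

\begin{lemma}\label{arcCorrect}
When Algorithm~\ref{arcAlg} terminates, the saved groups form the partition of the marked
darts according to their contours.
\end{lemma}

\begin{proof}
No two active arcs ever have a common end. Indeed, this holds after the initialization, and
a dart becomes a new end only in lines~\ref{lineCreate} and~\ref{lineExtend}, after we have
checked that it is not an end already.

The \emph{interior} of an active arc is the set of its darts other than its ends. The
interior of a closed arc is the set of all its darts. For the analysis, we designate some of
the active and closed arcs as \emph{main} arcs so that the following invariants hold.
\begin{enumerate}
\item[(i)] The main arcs are pairwise disjoint, have no repeated darts, and together contain
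all released darts. A closed main arc is an entire contour.
\item[(ii)] Every active arc that is not main lies in the interior of one main arc.
\item[(iii)] The group of a main arc is the set of its marked darts. All other arcs have
empty groups.
\end{enumerate}
The arcs created in line~\ref{lineInit} are main, so the invariants hold after the
initialization. Note that extending, concatenating, or closing arcs never removes a dart from
an interior.

Suppose that an unmarked dart $x$ is released. If $x$ is an end of an active arc, then it is
already in a main arc by (ii). Otherwise, the arc $(x)$ is created. If $x$ is in a main arc,
then it is in the interior of that arc, and $(x)$ is not made main. If $x$ is in no main arc,
then $(x)$ is made main. In all cases the invariants are kept.

Suppose next that the forward process of $I$ has finished with $y=\pi(\last(I))$. The
backward case is symmetric.

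Assume first that $I$ is main. If $y$ is in no main arc, then by (i) and (ii) it is
unreleased, hence unmarked, and it is in no active arc. So $I$ is extended by $y$ and stays
main. Otherwise, $y$ is in a main arc $K$. Then $y=\first(K)$, for if not, its predecessor
$\last(I)$ would occur in $K$ before the last position, contrary to (i).
If $K=I$, then $I$ is an entire contour, and it becomes a closed main arc.
If $K\neq I$, then $K$ is active, since a closed $K$ would contain the entire contour and
thus meet $I$. No other active arc has $y$ as an end, so $I$ and $K$ are replaced by $IK$,
which we make main. Each of these changes keeps the invariants.

Assume now that $I$ is not main, and let $K$ be the main arc that has $I$ in its interior.
Then $y$ is in $K$, and if $K$ is active, then $y\neq\first(K)$.
Closing or discarding $I$ does not affect the invariants.
If $I$ is concatenated with $J$, then $\first(J)=y$, so $J\neq K$. As $J$ meets $K$, it is
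not main, and by (i) and (ii) it lies in the interior of $K$. So does $IJ$, which has an
empty group and is not made main.
If $I$ is extended, then $y$ was not an end of an active arc, so $y$ is in the interior of
$K$. Again the invariants are kept.

At termination, all darts are released and no arc is active. By (i), the main arcs are
exactly the contours, and the lemma follows from (iii).
\end{proof}

\begin{lemma}\label{arcTime}
Algorithm~\ref{arcAlg} terminates after $O((n/s)\log^2(n/s))$ rounds. It uses $O(s)$ words of
workspace and $O(n\log s)$ time per round.
\end{lemma}

\begin{proof}
Write $x\prec x'$ if $x$ comes before $x'$ in the release order.
We give each active arc an \emph{owner}. The arc $(x)$ is created with owner $x$, an
extension keeps the owner, and a concatenation gets the earlier of the two owners.
Each dart creates at most one arc, so different active arcs have different owners.
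An arc is extended only by unreleased darts. It follows by induction that in an arc with
owner $x$, one entry is $x$ and all other entries come after $x$ in the release order.

For a dart $x$, let $j^+$ and $j^-$ be the least positive integers with
$\pi^{j^+}(x)\preceq x$ and $\pi^{-j^-}(x)\preceq x$. Define
\[
D^+(x)=\sum_{i=0}^{j^+-1}c(\pi^i(x)),\qquad
D^-(x)=\sum_{i=1}^{j^-}c(\pi^{-i}(x)),
\]
and let $D(x)=\min\{D^+(x),D^-(x)\}$.
While $x$ is an owner, the number $i$ of entries after $x$ in its arc satisfies
$0\leq i<j^+$ and never decreases. As long as $i$ is unchanged, the arc keeps the same
forward process. That process finishes within $c(\pi^i(x))$ rounds, and then either $i$
increases or $x$ stops being an owner for good. Hence $x$ is an owner in at most $D^+(x)$
rounds. The same argument for the backward process gives the bound $D^-(x)$.
So $x$ is an owner in at most $D(x)$ rounds.

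We claim that for every $k\geq 1$, at most $N/k$ darts have $D(x)\geq k$.
Cut each contour that contains such darts immediately before each of them. Every resulting
piece starts at such a dart $x$ and stops just before the next such dart $x'$, where possibly
$x'=x$. If $x'\preceq x$, the total cost of the piece is at least $D^+(x)\geq k$.
If $x\prec x'$, it is at least $D^-(x')\geq k$. The pieces are disjoint, so the claim
follows.

Call a round \emph{full} if at least $s$ arcs are active in it, and consider any $R\geq 1$
full rounds. Counting the owners in these rounds gives
\[
sR\leq\sum_x\min\{D(x),R\}\leq\sum_{k=1}^R\frac Nk\leq N(1+\ln R).
\]
Since $1+\ln R\leq 2\sqrt R$, we get $R\leq 4(N/s)^2$. Inserting this in the logarithm and
using Observation~\ref{cost}, we obtain
\[
R=O((N/s)\log(N/s))=O((n/s)\log^2(n/s)).
\]
Every round is full until all darts have been released. After that, no arc is created or
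extended, so no process is started, and no arc is active after $L+1$ further rounds.
This proves the bound on the number of rounds.

By \eqref{bounds}, there are $O(s)$ marked darts and hence $O(s)$ active arcs at any time.
We keep the marked darts and the ends of the active arcs in two balanced search trees.
The groups are disjoint and are kept as linked lists. To recognize the released unmarked
darts, it suffices to remember the last one. Every test and update thus takes $O(\log s)$
time. In one execution of the loop at line~\ref{lineFill}, at most $s$ darts create arcs,
fewer than $2s$ are found to be ends, and $O(s)$ marked darts are skipped in the
lexicographic order. So it needs only the next $O(s)$ darts in that order.
Each iteration of the loop at line~\ref{lineEvent} removes a finished process, and a newly
started process is not finished. Hence that loop has $O(s)$ iterations per round.
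\end{proof}

\begin{theorem}\label{tradeoffThm}
For every $s\in\{1,\ldots,n\}$, the EMST of $n$ points in the plane can be reported
deterministically in $O((n^2/s)\log s\log^2(n/s))$ time using $O(s)$ words of workspace.
\end{theorem}

\begin{proof}
We first run the truncated test once for each dart, using $s$ processes. Before each round,
the idle processes receive the next darts in lexicographic order. When the test for a dart
$(p,q)$ ends and $p$ has the smaller index, we report $pq$ if it is in $F$ and store it if it
is in $H$. All processes are busy until the last dart has been handed out, and at most $L$
rounds follow. By \eqref{bounds}, this takes $O((n/s)\log(n/s))$ rounds and $O(s)$ words.
If $H$ is empty, we are done.

Otherwise, we run Algorithm~\ref{arcAlg}. We have $F\subseteq T\subseteq F\cup H$, so
$T\setminus F$ is the minimum spanning tree of the multigraph obtained from $(S,F\cup H)$ by
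contracting $F$. Every component of $(S,F)$ contains an endpoint of a hard edge.
By Observation~\ref{forest} and Lemma~\ref{arcCorrect}, the multigraph therefore has one
vertex for each saved group, and each hard edge connects the groups of its two darts.
It has size $O(s)$, so we build it in the workspace and report its minimum spanning tree in
$O(s\log s)$ time with Kruskal's algorithm.
The total running time follows from Lemma~\ref{arcTime}.
\end{proof}

\section{A lower bound}\label{secLower}

Lower bounds in this model are usually derived from Beame's bound for sorting \cite{beame}.
That does not apply directly here, since the edges may be reported in any order.
Instead, we make the tree reveal which values are missing from a list, and we use the method
of Borodin and Cook \cite{borodin}. McKay and Williams \cite{mckay} prove a lower bound of
this kind for listing missing values. We give the short argument in full for our instances.

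Let $n$ be large, $k=\lfloor(n-1)/3\rfloor$, and $Q=n^4$.
For $a=(a_1,\ldots,a_k)\in\{0,\ldots,2k-1\}^k$, let $S(a)$ be the array of the points
$(z,z^2)$ with the parameters
\[
z=Q+in\quad(i=0,\ldots,n-k-1)\qquad\text{and}\qquad z=Q+a_jn+j\quad(j=1,\ldots,k),
\]
in this order. The parameters are distinct integers in $[Q,Q+n^2)$, so the coordinates have
$O(\log n)$ bits. For $i=0,\ldots,2k-1$, let $g_i$ be the segment between the points with
parameters $Q+in$ and $Q+(i+1)n$. We call these segments \emph{gaps}.

\begin{lemma}\label{instances}
The set $S(a)$ is in general position. The gap $g_i$ is an edge of its EMST if and only if
$i\notin\{a_1,\ldots,a_k\}$. In particular, the EMST contains at least $k$ gaps.
\end{lemma}

\begin{proof}
A line meets the parabola at most twice. The parameters of the points on a circle are roots
of a quartic without a cubic term. Four such parameters would sum to zero, but ours are
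positive. Two points whose parameters have difference $\delta>0$ and sum $\tau$ are at
distance $\delta\sqrt{1+\tau^2}$. We have $\delta<n^2$ and
$2Q<\sqrt{1+\tau^2}<2Q+2n^2$, so this distance is strictly between $2Q\delta$ and
$2Q(\delta+1)$. The distance thus determines $\delta$, then $\tau$, and hence the two points.

Both coordinates increase with the parameter. A segment between two non-consecutive points is
therefore the longest side of a triangle with corners in $S(a)$, and it is not in the EMST.
So the EMST is the path through the points in the order of their parameters. The endpoints of
$g_i$ are consecutive exactly when no $a_j$ equals $i$.
\end{proof}

\begin{theorem}\label{lowerThm}
Every algorithm that uses $O(s)$ words of workspace and reports the edges of the EMST, in any
order, has worst-case running time $\Omega(n^2/(s\log n))$. This holds also for randomized
algorithms that are correct with probability at least $1/2$ on each input.
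\end{theorem}

\begin{proof}
On the inputs $S(a)$, the algorithm has at most $2^B$ states, where $B=\Theta(s\log n)$.
We may assume that a step reads at most one point and reports at most one edge, and that the
worst-case number $R$ of steps is at most $n^2$. Choose $a$ uniformly at random.
By averaging, we can fix the random bits supplied to each step so that the algorithm is
correct with probability at least $1/2$ over $a$.
Divide the computation into \emph{stages} of $h=\lfloor k/2\rfloor$ steps, and let
$r=\lceil 4(B+2\ln n+1)\rceil=O(B)$.

Fix a stage and a state, and run that stage on $S(a)$ starting from that state.
Call the run \emph{productive} if it reports at least $r$ different gaps and the first $r$ of
them are all in the EMST. Condition on the positions and values of the points that the run
reads. This determines its output, while at least $k/2$ of the $a_j$ are unread and remain
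independent and uniform. By Lemma~\ref{instances}, a productive run needs each of them to
avoid $r$ given values out of $2k$. This is impossible if $r>2k$, and otherwise it has
probability at most $(1-r/(2k))^{k/2}\leq \exp(-r/4)$.

The probability that some stage is productive from some state is thus at most
$n^22^B\exp(-r/4)<1/2$. Hence there is an input on which the algorithm is correct and every
stage reports fewer than $r$ different gaps. At least $k$ gaps are reported, so there are
more than $k/r$ stages, and $R>(k/r-1)h$. If $k\geq 2r$, this gives $R=\Omega(n^2/B)$.
If $k<2r$, then $B=\Omega(n)$, and the same bound follows from $R\geq n-1$.
\end{proof}

\section{Concluding Remarks}

We have shown that with $O(s)$ words of workspace, the time needed for the EMST is $n^2/s$ up
to a polylogarithmic factor. For constant workspace, it is between $\Omega(n^2/\log n)$ and
$O(n^2\log n)$.

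Lemma~\ref{mainLemma} uses nothing about the graph except that it is plane and connected.
If such a graph is stored in read-only memory so that $\bar d$ and $\sigma(d)$ are available
in constant time, for instance as a doubly connected edge list, then
Algorithm~\ref{testAlg} yields a minimum spanning tree in $O(n\log n)$ time with constant
workspace. Equal weights can be ordered by the addresses of the edges.

The unique contour of $T$ can be traced by testing each edge twice, and its tails form a
closed walk that uses each tree edge twice. If we report a point whenever its
lexicographically first dart is visited, we get a traveling salesman tour of at most twice
the optimal length in $O(n^2\log n)$ time with constant workspace.

It remains open whether $O(n^2)$ time suffices for the EMST with constant workspace, as it
does for the Delaunay triangulation. A better analysis of Algorithm~\ref{testAlg} cannot
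reduce the number of iterations: if $G$ is a path and Kruskal's algorithm always connects two
subpaths of equal size, then $\sum_e w(e)=\Omega(n\log n)$.
We also do not know whether the edges can be reported by increasing length in $o(n^3)$ time
with constant workspace.

\end{document}
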